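# Heavy quark pair production ratios at LHC: QCD corrections to the Yukawa effect through three loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ratio of bottom to top pair production, defined with flavoured jets and summed over quark and gluon radiation. We obtain all its logarithms of order $y^2\alpha_s$, where $y$ is a Yukawa coupling, in the Standard Model (SM) and in the MSSM. For Higgs bosons we relate the coefficient of the Yukawa logarithm to pure QCD quantities, to all orders on a conformal line. We then compute its three-loop term for any number of flavours. This term is exact for the net emission rate of bosons, and holds for a boson veto up to one colour-suppressed contribution.

---

Electroweak effects of a few percent can be seen at LHC only in observables that are protected from QCD uncertainties. Following the example of $R_b$ at LEP1, Beccaria, Renard and Verzegnassi [1] proposed the ratio $R_{b,t}(s)$ of the $b\bar b$ and $t\bar t$ invariant mass distributions. Virtual QCD corrections largely cancel in it. In the MSSM with light sparticles, apart from a small gauge term, they found

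$$
R_{b,t}\simeq 1+2(x_t-x_b)\ln\frac{s}{M_W^2},\qquad x_q=\frac{y_q^2}{16\pi^2},\tag{1}
$$

with $y_t\propto m_t/\sin\beta$ and $y_b\propto m_b/\cos\beta$. Two QCD effects escape this argument. Real collinear gluons leave a term $\alpha_s\ln(m_t^2/m_b^2)$ in the ratio [2], and QCD corrects the Yukawa effect itself.

The complete one-loop corrections are known [3], and for top pairs they are combined additively or multiplicatively with NNLO QCD [4]. The Yukawa logarithms have been resummed with their one-loop coefficient [5]. The closest result to ours is the $t\to H$ splitting function at order $y_t^2\alpha_s$, due to Brancaccio, Czakon, Generet and Krämer [6]. Its first moment gives the two-loop coefficient for Higgs bosons, which we shall use as a check. We know of no result for the next order, or for the corresponding MSSM coefficient.

The aim of this paper is to remove the first effect and to compute the second. As in eq. (1), we work to first order in $y^2$. We leave aside the electroweak gauge terms.

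Our starting point is a definition of the ratio in terms of jets. Quarks, including tops, and gluons are clustered with an infrared-safe flavour algorithm [7] that treats $b$ and $t$ alike. We select events without real Higgs bosons, $W$, $Z$ or sparticles, in which two central jets of invariant mass $\sqrt s$ carry flavours $q$ and $\bar q$. All other quark and gluon radiation is summed. Then

$$
R_{b,t}(s)=\frac{d\sigma(PP\to b\text{ jet}+\bar b\text{ jet}+\dots)/ds}{d\sigma(PP\to t\text{ jet}+\bar t\text{ jet}+\dots)/ds}.\tag{2}
$$

We assume collinear factorization. We neglect the heavy quark densities in the proton and powers of $M^2/s$, where $M$ is the scale of the heavy masses.

We write $a=\alpha_s/4\pi$ and $\beta_0=\frac{11}{3}C_A-\frac23n_f$, and treat two cases.

- $n=1$: the SM, or the MSSM with sparticles above $\sqrt s$, with $\overline{\rm MS}$ couplings.
- $n=2$: the MSSM with all masses of order $M$, with $\overline{\rm DR}$ couplings.

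The one-loop Yukawa anomalous dimensions are

$$
\gamma_{t_L}=\gamma_{b_L}=\tfrac n2(x_t+x_b),\qquad \gamma_{t_R}=nx_t,\qquad\gamma_{b_R}=nx_b .
$$

Each cross section is a massless partonic one, multiplied for each heavy quark $f$ by the probability $\Delta_f(\mu)$ that its collinear evolution produces no vetoed particle. By flavour symmetry and parity, the massless QCD cross sections are equal for the four chiral states. In pure QCD $\Delta_f=1$, so QCD cancels in eq. (2).

The flavour-dependent evolution of $\Delta_f$ is driven by a loss rate per unit $\ln\mu^2$,

$$
\Gamma_f=\gamma_f\,(1+\kappa_1a+\kappa_2a^2+\dots).\tag{3}
$$

We integrate it from $M$ to $\sqrt s$, using $d\ln y^2/d\ln\mu^2=-\delta a$, with $\delta=6C_F$ for $n=1$ and $4C_F$ for $n=2$. With $L=\ln(s/M^2)$, this gives

$$
R_{b,t}=\frac{Z_{b_L}^2E_{b_L}+Z_{b_R}^2E_{b_R}}{Z_{t_L}^2E_{t_L}+Z_{t_R}^2E_{t_R}},\qquad
E_f=1-2\gamma_f\Big[L-\eta+a\big(\kappa_1L+\tfrac{\delta}{2}L^2\big)\Big].\tag{4}
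$$

The couplings in $E_f$ are taken at $\sqrt s$. The factor $Z_f$ is the usual one-loop on-shell residue from the scalar-fermion loops at $\mu=M$, and carries all the dependence on the spectrum. The one-loop hard term $\eta$ is given in eq. (18). Eq. (4) contains all terms of orders $y^2$, $y^2aL^2$ and $y^2aL$.

We shall show that

$$
\kappa_1=(1-8\zeta_2)\,C_F\quad(n=1),\qquad \kappa_1=\big(\tfrac12-6\zeta_2\big)C_F\quad(n=2),\tag{5}
$$

and that, for $n=1$,

$$
\begin{aligned}
\kappa_2={}&\big(240\zeta_4-12\zeta_3-108\zeta_2-\tfrac{47}{4}\big)C_F^2
-\big(40\zeta_4-18\zeta_3+\tfrac{32}{3}\zeta_2+\tfrac{17}{6}\big)C_FC_A\\
&+\big(\tfrac{23}{6}-\tfrac{28}{3}\zeta_2-4\zeta_3\big)\,C_F(\beta_0-6C_F).
\end{aligned}\tag{6}
$$

The meaning of eq. (6) is the following. For $n=1$, unitarity identifies $\Gamma_f$ with the first moment of the non-singlet timelike splitting function of $f$ into scalars. Eq. (6) is exact for the net rate, $\phi$ minus $\phi^\dagger$, whereas a veto counts their sum. A flavour-dependent emission of the conjugate scalar needs an extra quark pair that interferes with the original quark. The two rates therefore agree at two loops, and at leading colour to all orders. At three loops they differ by a multiple of $C_F(C_F-C_A/2)$, which we have not computed.

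We begin with an all-order relation for the net rate $\Gamma$, dropping the index $f$. Consider one interaction $y\,\phi\,\bar q_{1L}q_{2R}+{\rm h.c.}$ and a third flavour without Yukawa coupling. By charge conservation, the net number of emitted scalars equals the net loss of $q_{2R}$ quarks.

At order $y^2$, the Yukawa matrix $Y$ enters the non-singlet evolution only through an anticommutator with $Y^\dagger Y$. The operators $\bar q_{3R}\gamma_+D_+^{N-1}q_{2R}$, continued from odd $N$, therefore feel half of this loss. They mix with no others, and their timelike anomalous dimension at $N=1$, per unit $\ln\mu$, is $\Gamma$. Let $\gamma_S(N)$ be their spacelike anomalous dimension. We set $\Gamma_S=\gamma_S(1)$, and call $\gamma'$ the slope of $\gamma_S$ at $N=1$ in pure QCD.

In $d=4-2\epsilon$ dimensions one has $d\ln a/d\ln\mu^2=-\epsilon-\beta_0a-\dots$ and $d\ln y^2/d\ln\mu^2=-\epsilon+\gamma_m$, where

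$$
\gamma_m=-6C_Fa-(3C_F^2+14C_FC_A+5C_F\beta_0)\,a^2-\dots
$$

Treating $n_f$ as continuous, both derivatives vanish on the line

$$
\epsilon=\gamma_m(a),\qquad\beta_0=6C_F+O(a).\tag{7}
$$

On this line the theory is conformal to order $y^2$. This combines the Pendleton-Ross condition with the use of a critical dimension to extract $\overline{\rm MS}$ anomalous dimensions [8]. We apply two known properties of conformal theories.

The first is multiplet recombination [9]. The anomalous dimension of a weakly broken current, times the normalization $C$ of its two-point function, is a universal multiple of the two-point function of its divergence. The divergence of $\bar q_{3R}\gamma^\mu q_{2R}$ is proportional to $y\phi\,\bar q_{3R}q_{1L}$. That of the scalar current $i\phi^\dagger\overleftrightarrow\partial\phi$ contains two such terms, so by flavour symmetry its two-point function is twice as large.

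The scalar current has no diagonal vertex correction at order $y^2$. Its diagonal anomalous dimension is therefore twice that of the field, $2\gamma_\phi$, and $\Gamma_SC_q=\gamma_\phi C_\phi$. In the free theory $C_q=N_c(d-2)C_\phi$.

The second is reciprocity [10], $\gamma_T(N)=\gamma_S(N-\gamma_T(N))$, where $\gamma_T$ is the timelike anomalous dimension. Since $\gamma_S(1)=O(y^2)$, it gives $\Gamma=\Gamma_S/(1+\gamma')$.

Hence, to all orders in $a$ on the line (7),

$$
\boxed{\ \frac{\Gamma}{\gamma}=\frac{\hat\gamma_\phi}{(1-\epsilon)\,\hat C_q\,(1+\gamma')}\ }\tag{8}
$$

where a hat denotes division by the value at $a=0$.

The inputs are known. From ref. [11],

$$
\hat\gamma_\phi=1+5C_Fa+\Big[(36\zeta_3-\tfrac{119}{4})C_F^2+(\tfrac{33}{2}-18\zeta_3)C_FC_A+6C_F\beta_0\Big]a^2 .
$$

The factor $\hat C_q$ is the Adler function [12] continued to $d$ dimensions. Its $O(a\epsilon)$ term follows from the vacuum polarization, proportional to $\frac1\epsilon+\frac53+aC_F(\frac{3}{2\epsilon}+\frac{55}{4}-12\zeta_3)$:

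$$
\hat C_q=1+\big[3+(\tfrac{45}{2}-24\zeta_3)\epsilon\big]C_Fa+\Big[-\tfrac32C_F^2+C_FC_A+(\tfrac{33}{2}-12\zeta_3)C_F\beta_0\Big]a^2 .
$$

The slope is $\gamma'=-2\int_0^1dz\,\ln z\,(P_{qq}^V-P_{q\bar q}^V)$. The kernels of ref. [13] give

$$
\begin{aligned}
\gamma'={}&(8\zeta_2-5)C_Fa+\Big[(72\zeta_3-80\zeta_4-20\zeta_2+\tfrac{11}{2})C_F^2\\
&+(40\zeta_4-36\zeta_3+\tfrac{32}{3}\zeta_2+\tfrac{13}{3})C_FC_A+(\tfrac{40}{3}\zeta_2-16\zeta_3+\tfrac{20}{3})C_F\beta_0\Big]a^2 .
\end{aligned}
$$

On the line (7) we obtain

$$
\Gamma_S/\gamma=1-4C_Fa+\big[(\tfrac{115}{4}-36\zeta_3)C_F^2+(\tfrac32-18\zeta_3)C_FC_A\big]a^2 .\tag{9}
$$

Dividing by $1+\gamma'$ gives the first of eqs. (5) and the first line of eq. (6).

The coefficient $\kappa_1$ does not depend on $n_f$, so its value holds in real QCD. It agrees with ref. [6]. There the one-loop kernel has first moment $\frac12$, and eq. (4.1) integrates to $(\frac14-2\zeta_2)C_F$ in units of $\alpha_s/2\pi$.

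The coefficient $\kappa_2$ is linear in $n_f$. To complete it we need only the graphs with one quark loop in a gluon line. To compute them we multiply the gluon propagator by $(-k^2)^{-\nu}$ and set $\nu'=\nu+\epsilon$. Inserting the loop amounts to setting $\nu=\epsilon$ and including the factor

$$
\frac{\beta_0a_0}{\epsilon}\Big[1+\tfrac53\epsilon+(\tfrac{28}{9}-\tfrac12\zeta_2)\epsilon^2\Big].\tag{10}
$$

Here $a_0$ is the bare coupling, and $\beta_0$ stands for its part $-\frac23n_f$.

We first compute $\Gamma_S$, as the mixing of the scalar current into the quark current. Following the idea used for the photon density [14], we extract it from a forward amplitude with one loop less. The mixing is the ultraviolet divergence of $\int d^dl\,(l^\mu/l^4)\,T(l)$, where $T$ describes the scattering of the scalar off a quark of zero momentum.

In Feynman gauge all one-gluon graphs for $T$ are bubble integrals. They give

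$$
T=\frac{\not l}{l^2}\Big[1+a_0C_F(-l^2)^{-\nu'}\frac{g}{\nu'}\big(h(\nu')+h(-\nu')\big)\Big],\tag{11}
$$

$$
h(\nu')=\frac{4-2\epsilon-2(1-\epsilon)^2/(2-\epsilon-\nu')}{1-\epsilon-\nu'},\qquad
g=\frac{e^{\epsilon\gamma_E}\,\Gamma(1+\nu')\Gamma(1-\nu')\Gamma(1-\epsilon)}{\Gamma(1+\nu)\Gamma(1-\nu'-\epsilon)} .
$$

The terms $4-2\epsilon$ come from the two vertex graphs. The remaining terms of $h(\nu')$ and $h(-\nu')$ come from the self-energy and the box, respectively. To second order,

$$
g=1-\tfrac12\zeta_2\epsilon^2,\qquad h(\nu')+h(-\nu')=6+5\epsilon+\tfrac92(\epsilon^2+\nu'^2).
$$

At $k$ loops in total, the $l$ integration supplies the factor $[1+\frac32\epsilon+(\frac74-\frac12\zeta_2)\epsilon^2]/(k\epsilon)$. We renormalize with

$$
a_0=a\Big(1-\frac{\beta_0a}{\epsilon}\Big),\qquad y_0^2=y^2\Big[1-\frac{6C_Fa}{\epsilon}+C_F\beta_0a^2\Big(\frac{3}{\epsilon^2}-\frac{5}{2\epsilon}\Big)\Big].
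$$

In units of $\gamma$, the poles are

$$
\frac1\epsilon-C_Fa\Big(\frac{3}{\epsilon^2}+\frac2\epsilon\Big)+C_F\beta_0a^2\Big(\frac1{\epsilon^3}-\frac1{\epsilon^2}+\frac{7}{4\epsilon}\Big).
$$

The higher poles are those required by the renormalization group. The anomalous dimension is $k$ times the simple pole. This confirms the term $-4C_Fa$ of eq. (9), and gives

$$
\Gamma_S/\gamma\ \supset\ \tfrac{21}{4}\,C_F\beta_0a^2 .\tag{12}
$$

Away from the line (7) we cannot rely on reciprocity, so we compute $\Gamma-\Gamma_S$ directly. The two kernels have the same virtual part, and for our flavour-changing operators no scalar line is cut. Thus

$$
\Gamma=\Gamma_{\rm virt}-r_T,\qquad \Gamma_S=\Gamma_{\rm virt}-r_S .
$$

Here $r_T$ and $r_S$ are the first moments of the cuts through the gluon, through its quark loop, and through the quark pair of the Yukawa vertex correction.

Take first $\epsilon=0$, and multiply the scalar propagator by $(-l^2)^{-\tau}$. Consider the splitting $p\to q+k$ with $q^2=0$, and set $\rho=k^2/p^2$ and $\xi=1-\rho$. Feynman parameters and the Ward identity give the sum of the vertex and self-energy corrections as

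$$
\frac{2\gamma\,(-p^2)^{-\tau}}{(1-\tau)(2-\tau)\,p^2}\Big[2\varphi_0\,(k^\mu\!\not k-k^2\gamma^\mu)+\varphi_1\not k\,\gamma^\mu\!\not q\Big],\qquad
\varphi_j=\int_0^1\frac{d\chi\;\chi^{\tau+j}}{[\chi+(1-\chi)\rho]^{1+\tau}} .
$$

This is finite at $\tau=0$. We contract it with the tree amplitude in light-cone gauge. With $z$ the quark momentum fraction and $\bar z=1-z$, the result is

$$
r=-\frac{8\gamma C_Fa}{(1-\tau)(2-\tau)}\,I,\qquad
I=-\frac1\pi\int dz\,dk^2\;{\rm Im}\,\frac{|p^2|^{\nu}\,\mathcal K}{k^2(-k^2)^{\nu}},\tag{13}
$$

$$
\mathcal K=2\rho\,\varphi_0\Big[\bar z-\rho+\frac z{\bar z}\Big]+\varphi_1\Big[(\bar z-\rho)\Big(\xi+\frac z{\bar z}\Big)\Big].
$$

The imaginary part refers to the cut in $k^2$. We have taken $\nu=-\tau\equiv\lambda$, for which the kernel is scale invariant. The timelike region is $0<\rho<\bar z$. The spacelike kernel is $-z\,\mathcal K(1/z)$, in the region $1-1/z<\rho<0$.

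Integration over $z$ at fixed $\rho$ turns the two square brackets into

$$
\begin{aligned}
&\text{timelike:}&&W_0=\tfrac12\xi^2-\xi-\ln\rho,&&W_1=\tfrac12\xi^2(1+\xi)+\rho\,(\xi+\ln\rho),\\
&\text{spacelike:}&&W_0=\ln(-\xi/\rho)-\tfrac{1}{2\xi},&&W_1=-\rho\ln(-\xi/\rho)-\tfrac12 .
\end{aligned}
$$

The coefficients of $\ln\rho$ in $\varphi_0$ and $\varphi_1$ are $-\xi^{-1-\tau}$ and $(1+\tau)\rho\,\xi^{-2-\tau}$. At $\tau=0$ one has $\varphi_0=-\ln\rho/\xi$ and $\varphi_1=(1-\rho\varphi_0)/\xi$.

The cut of the logarithm has weight $|\rho|^{-1-\lambda}$, and that of the gluon has weight $-\lambda|\rho|^{-1-\lambda}$. Timelike phases enter only at order $\lambda^2$. With $\mathcal B=\rho\,(W_1/\xi^2-2W_0/\xi)$, we find

$$
I=W_1(0)+\int d\ln|\rho|\,\Big\{\mathcal B+\lambda\Big[\mathcal B\ln\frac{\xi}{\rho^2}-\frac{W_1}{\xi^2}+W_1(0)\,\theta(1-|\rho|)\Big]\Big\}+O(\lambda^2).
$$

The integrals are elementary; in the spacelike case it helps to use $-\rho/\xi$ as the variable. They give

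$$
I_T=\tfrac54-\zeta_2+\lambda\big(\tfrac{11}{8}-\zeta_2-3\zeta_3\big),\qquad I_S=\zeta_2+\lambda\,(\zeta_2+3\zeta_3).\tag{14}
$$

Write $r_S-r_T=\gamma C_Fa\,(D_0+D_\lambda\lambda+D_\epsilon\epsilon)$, where $D_\epsilon$ is the derivative at fixed $\nu'$ and $\tau'=\tau+\epsilon$. Eqs. (13) and (14) give

$$
D_0=5-8\zeta_2,\qquad D_\lambda=4\zeta_2-24\zeta_3-2 .
$$

The value of $D_0$ is the one predicted by reciprocity.

For $\nu'=\tau'=0$ both exchanges are conformal, so reciprocity fixes $D_\epsilon$. The one-loop Yukawa rate is then $\gamma(1+\epsilon/2)$. The one-gluon kernel is $2C_Fa\,z^{-\epsilon}[2z/\bar z+(1-\epsilon)^2\bar z]$, with slope $C_Fa\,[8\zeta_2-5+\epsilon(16\zeta_3-15)]$. The difference $r_S-r_T$ is minus the product of the rate and the slope, so

$$
D_\epsilon=\tfrac{35}{2}-4\zeta_2-16\zeta_3 .
$$

Expanding the $d$-dimensional cuts directly gives the same value.

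The only subdivergence of $r$ is the quark loop. The two-loop graph has $\nu'=\tau'=\epsilon$, and the three-loop graph has $\nu'=2\epsilon$, $\tau'=\epsilon$. The integral over $p^2$ supplies $-1/(\nu'+\tau')$. Including the factor (10) and the coupling counterterm, the simple pole gives

$$
\frac{\Gamma-\Gamma_S}{\gamma}\supset\Big[\tfrac53D_0+\tfrac12(D_\lambda-D_\epsilon)\Big]C_F\beta_0a^2=-\big(\tfrac{17}{12}+\tfrac{28}{3}\zeta_2+4\zeta_3\big)C_F\beta_0a^2 .
$$

Adding eq. (12) gives the second line of eq. (6), and completes its derivation.

We now move to the light supersymmetric scenario, $n=2$, at order $y^2a$. Here $\Gamma_{\rm virt}$ is the Yukawa part of the collinear anomalous dimension of the quark. Let a fermion $i$ have a loop containing a fermion $j$ and a scalar $k$, which contributes $w/2$ to its one-loop anomalous dimension. Since the colour generators obey $T_i=T_j+T_k$, the gluon correction to this loop is linear in the three Casimirs.

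Two published cases determine it:

- The $\epsilon$-scalar calculation of ref. [15], eq. (4.2b), has $C_i=C_j=C_F$ and $C_k=C_A$. It gives $aw\,[\frac{11}{2}C_A-(2+2\zeta_2)C_F]$.
- For a singlet fermion the result is the field anomalous dimension, $\frac{17}{4}awC_k$ [16].

The terms with two scalar-fermion loops are also those of the field anomalous dimension [16]. The two-loop contribution is therefore

$$
aw\Big[-(\tfrac34+2\zeta_2)C_i-\tfrac54C_j+\tfrac{11}{2}C_k\Big]-\tfrac w4(\gamma_j+3\gamma_k),\tag{15}
$$

where $\gamma_j$ and $\gamma_k$ are the one-loop anomalous dimensions from Yukawa-type couplings. For $n=1$ this gives $-4-4\zeta_2$ in units of $\gamma C_Fa$. Subtracting $r_T=-4I_T=4\zeta_2-5$ returns $1-8\zeta_2$ once more.

In the MSSM, the Higgs-quark and higgsino-squark loops each have $w=\gamma_f$. The gluino loop has $w=2C_Fa$. Gluinos add $C_Fa$ to the anomalous dimension of a quark and $2C_Fa$ to that of a squark. The superpotential adds $\gamma_f$ to that of the squark partner of $f$. In units of $\gamma_fC_Fa$, we find three contributions:

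- Gluon exchange gives $\frac{11}{4}-4\zeta_2$.
- Gluinos give $-\frac14-\frac32-\frac32$.
- The conversion $y^2_{\overline{\rm MS}}=y^2_{\overline{\rm DR}}\,[1+a(C_i+C_j-2C_k)]$ [17] gives $\frac12$.

Their sum is $-4\zeta_2$. The rational terms cancel, as they do in the superfield anomalous dimension.

For the real terms we need the vertex with an on-shell gluon of polarization $e$ and one off-shell quark,

$$
\frac w2\Big[B(p^2)\not e\pm\frac{\not p\not e\not p}{p^2}\Big],\qquad B(p^2)=\frac1\epsilon+2-\ln\frac{-p^2}{\mu^2}.\tag{16}
$$

The upper sign holds for the Higgs loop and the lower sign for the higgsino loop. The first term cancels against the self-energy, $\frac w2B(p^2)\not p$.

The Higgs loop contributes $-2I_T=2\zeta_2-\frac52$ to $r_T$. In the higgsino loop the pair cut contains squarks and is vetoed. Only the on-shell gluon cut remains, with reversed sign, and it gives $2W_1(0)=2$. Thus

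$$
\kappa_1/C_F=-4\zeta_2-\big(2\zeta_2-\tfrac12\big)=\tfrac12-6\zeta_2,
$$

which is the second of eqs. (5).

It remains to give $\eta$. It is contained in the complete one-loop calculations [3], but has a short closed form. For initial quarks, the relative correction to the amplitude is the form factor $\frac w2[B(s)\mp1]$.

For initial gluons only opposite helicities contribute. We choose both polarizations equal to a null vector $e$ orthogonal to the gluon momenta, which removes the $s$-channel and seagull graphs. In the $t$-channel ordering, the self-energy and the two vertices (16) sum to $\frac w2B(t)$.

Let $J$ be the quark current and $q$ the exchanged momentum. The quantity $\omega=2(e\cdot q)(J\cdot q)/(J\cdot e)$ equals $-u$ or $t$, for the helicity configurations with Born amplitude proportional to $t$ or $u$. With Feynman parameters $c_i$ and $D=-c_0c_2s-c_1c_3t$, the boxes give

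$$
\text{higgsino: }-2wt\!\int\! dc\,\Big[\frac{c_3}{D}+\frac{\omega c_1c_3^2}{2D^2}\Big],\qquad
\text{Higgs plus higgsino: }-wt\!\int\! dc\,\Big[\frac1D+\frac{\omega c_1c_3}{D^2}\Big].
$$

In terms of $\Psi=[\ln^2(s/t)+\pi^2]/2u$ and $\Phi=\Psi+t\,\partial_t\Psi$, these are $-wt\,(\Phi+\frac\omega2\partial_t\Phi)$ and $-wt\,(\Psi+\omega\,\partial_t\Psi)$.

For $\omega=-u$ the total is again $\frac w2[B(s)\mp1]$. For $\omega=t$ its real part has the additional term $\frac w2F_\pm$, where, with $\ell=\ln(s/|t|)$,

$$
F_+=\frac{s(s+3t)}{u^2}\,\ell-\frac{st^2}{u^3}\,\ell^2-\frac su,\qquad
F_-=\frac{s(s-t)}{u^2}\,\ell-\frac{s^2t}{u^3}\,\ell^2+\frac su .\tag{17}
$$

We sum over colours and helicities and set $\mu^2=s$. With $f_g$ the gluon fraction of the Born cross section, we obtain

$$
\Omega_\pm=\frac{u^3(8u-t)F_\pm+(t\leftrightarrow u)}{(t^2+u^2)(8s^2-18tu)},\qquad
\eta=\begin{cases}1+f_g\,\Omega_+,&n=1,\\[2pt] 2+\tfrac12f_g\,(\Omega_++\Omega_-),&n=2.\end{cases}\tag{18}
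$$

For a numerical illustration we take six flavours. The rates (3) become

$$
\Gamma_f/\gamma_f=1-1.29\,\alpha_s-0.30\,\alpha_s^2\quad(n=1),\qquad \Gamma_f/\gamma_f=1-0.99\,\alpha_s\quad(n=2).
$$

At $\alpha_s=0.08$, the two-loop term lowers the coefficient of the Yukawa logarithm by 10.3% for $n=1$ and by 8.0% for $n=2$. Virtual corrections alone would give 9.0% and 5.6%. The three-loop term lowers it by a further 0.2% for $n=1$. At $90^\circ$ one has $\eta=1+0.79f_g$ and $\eta=2+0.45f_g$ in the two cases. These formulae require $\sqrt s\gg M$, so for $n=2$ they apply only well above the sparticle thresholds.

In conclusion, pure QCD cancels in the jet version of $R_{b,t}$ under the stated assumptions, and eq. (4) gives every remaining logarithm of order $y^2\alpha_s$ in the SM and in the MSSM. For Higgs bosons, eq. (8) expresses the emission rate through QCD data to all orders on the conformal line, and eq. (6) gives its three-loop value in real QCD. The single logarithm of $R_{b,t}$ at order $y^2\alpha_s^2$ also requires two-loop matching constants and the colour-suppressed terms, which we have not computed.

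---

[1] M. Beccaria, F.M. Renard and C. Verzegnassi, hep-ph/0405036.

[2] B. Mele and P. Nason, Nucl. Phys. B361 (1991) 626.

[3] W. Hollik, W.M. Mösle and D. Wackeroth, hep-ph/9706218; J.H. Kühn, A. Scharf and P. Uwer, hep-ph/0610335 and arXiv:0909.0059.

[4] M. Czakon et al., arXiv:1705.04105.

[5] M. Melles, hep-ph/0012157; M. Beccaria and E. Mirabella, hep-ph/0507070; J. Chiu, R. Kelley and A.V. Manohar, arXiv:0806.1240. See also A. Denner, B. Jantzen and S. Pozzorini, arXiv:0809.0800.

[6] C. Brancaccio, M. Czakon, T. Generet and M. Krämer, arXiv:2106.06516.

[7] A. Banfi, G.P. Salam and G. Zanderighi, hep-ph/0601139; F. Caola et al., arXiv:2306.07314.

[8] B. Pendleton and G.G. Ross, Phys. Lett. B98 (1981) 291; V.M. Braun and A.N. Manashov, arXiv:1306.5644.

[9] E.D. Skvortsov, arXiv:1512.05994; S. Giombi and V. Kirilin, arXiv:1601.01310.

[10] B. Basso and G.P. Korchemsky, hep-th/0612247; S. Caron-Huot, M. Koloğlu, P. Kravchuk, D. Meltzer and D. Simmons-Duffin, arXiv:2209.00008.

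[11] K.G. Chetyrkin and M.F. Zoller, arXiv:1205.2892, eq. (38).

[12] K.G. Chetyrkin, A.L. Kataev and F.V. Tkachov, Phys. Lett. B85 (1979) 277.

[13] G. Curci, W. Furmanski and R. Petronzio, Nucl. Phys. B175 (1980) 27.

[14] A.V. Manohar, P. Nason, G.P. Salam and G. Zanderighi, arXiv:1708.01256.

[15] C. Gnendiger, A. Signer and D. Stöckinger, arXiv:1404.2171.

[16] M. Luo, H. Wang and Y. Xiao, hep-ph/0211440, eq. (29).

[17] S.P. Martin and M.T. Vaughn, hep-ph/9308222.
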